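\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{A QBist Ontology without Particle Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper strengthens the physical thesis on which Mohrhoff's QBist ontology rests: that all particles, of whatever type, may be regarded as one thing, and shapes as its spatial relations to itself. Existing arguments for such theses keep masses and charges as given data. In nonrelativistic quantum mechanics they can be dispensed with. I construct one pair potential, depending on distance alone, for one kind of spinless fermion. Its lowest-lying states reproduce, to any accuracy, the energy levels, position statistics and dynamics of every finite system with central pair forces, whatever its masses, charges and statistics. Apart from the units and the zero of energy, the only thing to be chosen is the number of fermions. The potential has impenetrable shells. If it may depend on the system and the accuracy, it can be made smooth and of finite range.

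\medskip\noindent\textbf{Keywords} Boscovich $\cdot$ Identical particles $\cdot$ Monism $\cdot$ QBism $\cdot$ Universal Hamiltonians
\end{abstract}

\section{Introduction}

I begin with a promissory note issued in 1758. \citet{Bosco} proposed that matter consists of points which are all alike, that a single law fixes the force between two of them as a function of their distance, and that the variety of substances results from the variety of arrangements. He could make this plausible, but he could not prove that one law is enough.

The note has a recent endorser. The QBist ontology of \citet{Mohrhoff} has a subjective side, on which all experiencing subjects are aspects of one subject, and an objective side, on which all particles are aspects of one object. It is for the objective side that quantum mechanics is made to supply an argument, in two steps. First, the shapes of atoms and molecules consist of indefinite spatial relations among constituents that have no shape. Second, nothing obliges us to count these constituents as many, even when their types differ. Instead of two things with the properties $(\alpha,1)$ and $(\beta,2)$, we may speak of one thing with both pairs of properties. Invoking the identity of indiscernibles, Mohrhoff concludes that shapes are relations of a single relatum to itself.

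Two questions remain. What has become of $\alpha$ and $\beta$? They have been transferred to a new owner, but they are as primitive as before. And can we do without them? Apparently we cannot, for the shape of a water molecule is computed from the masses and charges of three types of particle. The relata that account for the shape are thus not the indiscernible relata that the conclusion calls for.

The most precise formulation of a comparable thesis that I know is due to \citet{GTTZ}, who show how a theory of several species can be rewritten as a theory of one. Their rewriting is exact, and the types survive in it. For $N$ distinguishable spinless particles the wave function acquires $N!$ components, and all the masses and potentials reappear in its equation of motion. In the minimalist ontology of \citet{ELLH} and \citet{ED}, matter points have no intrinsic properties, but masses and charges remain parameters of the laws. Recent work on the ontology of QBism, such as that of \citet{DL} and \citet{Webster}, is concerned with agents and their perspectives rather than with this issue.

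Physics has come closer from other directions. \citet{CK} determined which classical configurations of identical points can be made the unique ground state of a radial pair potential designed for the purpose. \citet{CMP} showed that certain spin models with adjustable couplings reproduce all others at low energy, and \citet{KPBC} achieved this with a translationally invariant chain whose length and two coupling constants are tuned. These models presuppose a lattice of distinguishable sites with internal states.\footnote{Kohler et al.\ also point out that in their sense of simulation one cannot do without free parameters altogether. The sense used below is more permissive, since the unit of energy may vary and no bound is placed on resources. I claim no improvement on their results for lattices.}

My aim is to redeem Boscovich's note in quantum mechanics, and thereby to supply what Mohrhoff's argument lacks. The constituents will have no internal states and the law no adjustable parameter. A particle of type $\alpha$ will be a small clump of them. Its mass will be the number of its constituents, its statistics the parity of that number, and its interactions a consequence of its form.

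The result is stated in Sec.~\ref{sec:result}. The chief obstacle is that a smooth law couples small clumps only through their masses, as gravity does. Section~\ref{sec:charge} shows that a rapidly oscillating law is sensitive to their forms as well. Section~\ref{sec:shapes} shows how a list of distances can enforce a form, and Sec.~\ref{sec:kinds} shows that the forms can be chosen so as to yield any prescribed interactions. Section~\ref{sec:one} assembles the resulting laws into one. Section~\ref{sec:end}, finally, says what follows for the ontology and what does not. Some routine limiting arguments are left to an appendix.

\section{Beyond relabelling}\label{sec:result}

Let $\hbar=1$. A \emph{target} consists of types $\alpha=1,\dots,s$, each bosonic or fermionic, with masses $m_\alpha>0$, particle numbers $N_\alpha\ge1$ whose sum is $N\ge2$, and real potentials $W_{\alpha\beta}=W_{\beta\alpha}$ such that $W_{\alpha\beta}(|x|)\in L^2(\R^3)+L^\infty(\R^3)$. Its Hamiltonian is
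\begin{equation}\label{eq:target}
H=-\sum_{A=1}^N\frac{\Delta_A}{2m_A}+\sum_{A<B}W_{AB}(r_{AB}),\qquad r_{AB}=|X_A-X_B|,
\end{equation}
where a particle index on a type-dependent quantity stands for the particle's type. Overall translations are divided out here and throughout, so $H$ acts on the functions in $L^2(\R^{3N}/\R^3)$ that have the right symmetry within each type. Coulomb forces are included, and with them all atoms and molecules.\footnote{When the forces do not depend on spin, fix the number of particles in each spin state and count these states as separate types.}

A \emph{law} is a function $v:(0,\infty)\to\R\cup\{+\infty\}$. Its \emph{allowed set}, on which it is finite, is to be a locally finite union of open intervals with disjoint closures, and $v$ is to be bounded and piecewise continuous there. A configuration is allowed if all its distances are. The Hamiltonian of $n$ identical spinless fermions of unit mass is
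\[
H_n[v]=-\frac12\sum_{p=1}^n\Delta_p+\sum_{p<p'}v(|x_p-x_{p'}|),
\]
with Dirichlet conditions on the set of allowed configurations. More precisely, it is the Friedrichs extension from the smooth antisymmetric functions with compact support in that set.

What does it mean for such systems to reproduce a target? Let $\lambda_k$ denote the $k$th min--max value of an operator: its $k$th eigenvalue below the essential spectrum or, if there are fewer than $k$, the bottom of the essential spectrum. Let $J_j$ be contractions from the Hilbert space of $H$ to those of operators $H_j$. I shall say that $H_j\to H$ \emph{through} $J_j$ if
\begin{itemize}
\item[(a)] $\|J_jf\|\to\|f\|$ for every $f$;
\item[(b)] $\lambda_k(H_j)\to\lambda_k(H)$ for every $k$;
\item[(c)] $\|\varphi(H_j)J_jf-J_j\varphi(H)f\|\to0$ for every $f$ and every $\varphi\in C_0(\R)$.
\end{itemize}
Notions of this kind are standard \citep{KS}. Conditions (a) and (c) need only be checked on countable dense sets, so convergence amounts to the vanishing of a countable list of errors. An approximation is \emph{$j$-accurate} if the first $j$ errors on a fixed such list are below $1/j$. A limit of limits is again a limit: compose the maps and choose a diagonal sequence.

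The maps must also respect space. Call $J$ a \emph{$\theta$-clumping} with distinct sizes $n_\alpha$ if it commutes with rotations and has two further properties. First, all the functions $Jf$ are supported in a compact set of configurations, each of which falls into $N$ clumps, $N_\alpha$ of them with $n_\alpha$ points, with distances less than $\theta$ within clumps and greater than $\theta$ between them. Second,
\begin{equation}\label{eq:intertwine}
J(Ff)=F(X)\,Jf
\end{equation}
for every bounded function $F$ that is symmetric within each type, where $X$ lists the centroids of the clumps. Both the type and the position of a particle can then be read off from an unlabelled set of points.

\begin{theorem}\label{thm:one}
There is a law $v$ with the following property. For every target $H$ there are integers $n_j$, units of length $\sigma_j$, and numbers $K_j>0$ and $E_j$ such that
\[
K_j\bigl(H_{n_j}[v]-E_j\bigr)\to H
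\]
through $\theta_j$-clumpings with $\theta_j\to0$, lengths being measured in the unit $\sigma_j$. The clump sizes are even for bosonic types and odd for fermionic ones, and their ratios tend to the mass ratios.
\end{theorem}

\begin{theorem}\label{thm:smooth}
For every target the same holds with $\sigma_j=1$ if $v$ is replaced by a suitable sequence of laws $v_j$ that are everywhere finite, smooth, and zero at large distances.
\end{theorem}

Write $H_j$ for the rescaled operators. The probabilities of outcomes are reproduced: by \eqref{eq:intertwine}, the distribution of the centroids in the state $J_jf$ is dominated by that of the particles in the state $f$, so by (a) it converges to the latter in total variation. The dynamics is reproduced too:
\[
\|e^{-itH_j}J_jf-J_je^{-itH}f\|\to0
\]
uniformly on bounded time intervals. Indeed, it suffices to consider vectors $\varphi(H)f$ and to apply (c) to the compact family of functions $e^{-itx}\varphi(x)$. Finally, let $\lambda$ be an $m$-fold eigenvalue of $H$ below its essential spectrum. By (b), exactly $m$ eigenvalues of $H_j$ tend to $\lambda$. By (c), with $\varphi$ supported near $\lambda$, their eigenfunctions are asymptotically the images of those of $H$. So the stationary forms are reproduced, in the right order. The clumps need not be prepared by hand, since there are no states of lower energy.

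\section{Charge without charges}\label{sec:charge}

Call a law $u$ \emph{compact} if its allowed set is bounded and bounded away from zero, and let $\rho(u)$ be the supremum of that set. Then $H_k[u]$ has compact resolvent. Let $e_u(k)$ be its lowest eigenvalue, with $e_u(1)=0$, and with $e_u(k)=\infty$ if no configuration of $k$ points is allowed. By a packing argument there is a largest allowed number of points, $M(u)$. The \emph{energy of a partition} $n=k_1+\dots+k_l$ is $e_u(k_1)+\dots+e_u(k_l)$.

Suppose that $H_{n_\alpha}[u]$ has a simple ground state $\Omega_\alpha$, taken real and normalized. It is rotation invariant, since $SO(3)$ has no nontrivial one-dimensional representation. With $y_p$ the positions relative to the centroid, put
\[
h_\alpha=H_{n_\alpha}[u]-e_u(n_\alpha),\qquad a_\alpha(\xi)=\sum_p e^{i\xi\cdot y_p}\,\Omega_\alpha,\qquad \mu_{\alpha\beta}=\frac{n_\alpha n_\beta}{n_\alpha+n_\beta}.
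\]
For $\kappa>0$ and a unit vector $\omega$ define the \emph{response}
\begin{equation}\label{eq:chi}
\chi_{\alpha\beta}(\kappa)=\Bigl\langle a,\Bigl(h_\alpha\otimes1+1\otimes h_\beta+\frac{\kappa^2}{2\mu_{\alpha\beta}}\Bigr)^{-1}a\Bigr\rangle,
\qquad a=a_\alpha(\kappa\omega)\otimes a_\beta(-\kappa\omega).
\end{equation}
By rotation invariance it is independent of $\omega$ and symmetric in $\alpha,\beta$.

Now take a second compact law $w$, finitely many distinct numbers $\kappa_\ell>0$, and real functions $g_\ell\in C_c^\infty(0,\infty)$. For small $\delta$ let
\begin{equation}\label{eq:vdelta}
v_\delta(r)=\begin{cases}
\delta^{-2}u(r/\delta), & r<\delta\rho(u),\\
w(r)+\delta^{-1}\sum_\ell g_\ell(r)\cos(\kappa_\ell r/\delta), & \text{otherwise.}
\end{cases}
\end{equation}
That an oscillating potential of this strength leaves behind an attraction is classical \citep[Chap.~1, Sec.~12]{BLP}, and the proof below uses Tartar's method of oscillating test functions. What matters here is that the wavelength is comparable to the size of the clumps.

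\begin{lemma}\label{lem:collapse}
Suppose that the partition of $n$ into $N_\alpha$ parts of size $n_\alpha$, the $n_\alpha$ being distinct, is the only one of least energy for $u$, and that each $H_{n_\alpha}[u]$ has a simple ground state. Then, as $\delta\to0$, the operators $H_n[v_\delta]-\delta^{-2}\sum_\alpha N_\alpha e_u(n_\alpha)$ converge to
\begin{equation}\label{eq:eff}
H_{\rm eff}=-\sum_A\frac{\Delta_A}{2n_A}+\sum_{A<B}\Bigl[n_An_B\,w(r_{AB})-\frac12\sum_\ell\chi_{AB}(\kappa_\ell)\,g_\ell(r_{AB})^2\Bigr].
\end{equation}
Here $w$ imposes Dirichlet conditions, and type $\alpha$ is bosonic or fermionic as $n_\alpha$ is even or odd. For any sufficiently small $\theta$, the maps are $\theta$-clumpings once $\delta$ is small enough. If $w$ allows no configuration of $N$ points, the lowest eigenvalue tends to $+\infty$.
\end{lemma}

\begin{proof}
For small $\delta$ the distances from $\delta\rho(u)$ to $2\delta\rho(u)$ are forbidden. Being closer than $\delta\rho(u)$ is then an equivalence relation on each allowed configuration, and $H_n[v_\delta]$ is a direct sum over the partitions of $n$ into class sizes. Each summand is at least $\delta^{-2}$ times the energy of its partition, minus $C/\delta$. After the shift, all summands but one therefore tend to $+\infty$. Call the remaining one $H_\delta$.

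Assign the labels $p$ to the clumps in one fixed way, and write $x_p=X_A+\delta y_p$ for $p\in A$. Wave functions become functions $U(X,y)$ that are antisymmetric within each clump. They change by the factor $(-1)^{n_\alpha}$ when two clumps of type $\alpha$ are exchanged, which is the rule of \citet{EO}. Extended by zero, they all lie in one Hilbert space, of functions of $X$ with values in the tensor product of the internal spaces. Put $h=\sum_Ah_A$ and $\Omega=\bigotimes_A\Omega_A$, and let $T$ be the kinetic term of \eqref{eq:eff}. Then
\[
H_\delta=\delta^{-2}h+T+w_\delta+\delta^{-1}\sum_\nu e^{i\phi_\nu/\delta}\,b^\delta_\nu ,
\]
where $w_\delta$ is the sum of $w(r_{pp'})$ over pairs in different clumps, $\nu=(A,B,\ell,\pm)$ with $A<B$, and
\[
\phi_\nu=\pm\kappa_\ell r_{AB},\qquad
b_\nu^\delta=\frac12\sum_{p\in A,\,p'\in B}g_\ell(r_{pp'})\,e^{\pm i\kappa_\ell(r_{pp'}-r_{AB})/\delta}.
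\]
The functions $b^\delta_\nu$ are smooth in $(X,y,\delta)$ up to $\delta=0$. There the exponent becomes $\pm i\kappa_\ell\,\omega\cdot(y_p-y_{p'})$, with $\omega=(X_A-X_B)/r_{AB}$.

Since $\delta^{-1}e^{i\phi_\nu/\delta}=(\pm i\kappa_\ell)^{-1}\omega\cdot\nabla_Ae^{i\phi_\nu/\delta}$, an integration by parts bounds the expectation of the oscillating term by $C\|U\|(\|U\|+\|\nabla_XU\|)$. Hence, for a large constant $c$ independent of $\delta$, we have $H_{\rm eff}+c\ge1$ and
\begin{equation}\label{eq:coercive}
\langle U,(H_\delta+c)U\rangle\ge\delta^{-2}\langle U,hU\rangle+C^{-1}\|\nabla_XU\|^2+\|U\|^2.
\end{equation}

Let $F_\delta$ converge weakly to $F$, and put $U_\delta=(H_\delta+c)^{-1}F_\delta$, the resolvent being extended by zero. Since $h$ has a gap, \eqref{eq:coercive} shows that the part of $U_\delta$ orthogonal to $\Omega$ is $O(\delta)$. The coefficient of $\Omega$ is bounded in $H^1$, and it vanishes unless every $r_{AB}$ is within $O(\delta)$ of the allowed set of $w$. By Rellich's theorem $U_\delta\to f\Omega$ in norm along a subsequence. By (A2) of the appendix, $f$ belongs to the form domain of $H_{\rm eff}$.

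To identify $f$, let $\psi(X)$ be smooth, of the right symmetry, and compactly supported in the configurations allowed by $w$. Set
\[
\Psi_\delta=\psi\Bigl(\Omega+\delta\sum_\nu e^{i\phi_\nu/\delta}\eta_\nu\Bigr),\qquad
\eta_\nu=-\Bigl(h+\frac{\kappa_\ell^2}{2\mu_{AB}}\Bigr)^{-1}b^0_\nu\Omega .
\]
Each $\eta_\nu$ is a smooth function of $X$ with values in the domain of $h$, so $\Psi_\delta$ is in the domain of $H_\delta$ for small $\delta$. The leading effect of $T$ on $e^{i\phi_\nu/\delta}$ is multiplication by $\delta^{-2}\kappa_\ell^2/2\mu_{AB}$. By the choice of $\eta_\nu$, the terms of order $\delta^{-1}$ therefore cancel, leaving
\[
H_\delta\Psi_\delta=(T\psi+w_\delta\psi)\Omega
+\psi\sum_{\nu,\nu'}e^{i(\phi_\nu+\phi_{\nu'})/\delta}\,b^0_{\nu'}\eta_\nu
+\sum_\nu e^{i\phi_\nu/\delta}\zeta_\nu+O(\delta)
\]
in $L^2$, with $\zeta_\nu\in L^2$ independent of $\delta$.

The gradient of $\phi_\nu$ does not vanish. Nor does that of $\phi_\nu+\phi_{\nu'}$, unless $\nu'$ is $\nu$ with the sign reversed. For the same pair of clumps this holds because the $\kappa_\ell$ are distinct, and for different pairs because some clump belongs to only one of them. By the Riemann--Lebesgue lemma all terms with a nonzero phase tend weakly to zero. In each surviving term $b^0_{\nu'}=\overline{b^0_\nu}$, and the component along $\Omega$ is
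\[
\psi\,\langle b^0_\nu\Omega,\eta_\nu\rangle=-\tfrac14\,\chi_{AB}(\kappa_\ell)\,g_\ell(r_{AB})^2\,\psi .
\]
There are two such terms for each $(A,B,\ell)$. Also, $w_\delta\to\sum n_An_Bw(r_{AB})$ boundedly and almost everywhere on the support of $\psi$. Passing to the limit in $\langle U_\delta,(H_\delta+c)\Psi_\delta\rangle=\langle F_\delta,\Psi_\delta\rangle$, we obtain
\[
\langle f,(H_{\rm eff}+c)\psi\rangle=\langle F,\psi\Omega\rangle .
\]
With $If=f\Omega$, this says that $U_\delta\to I(H_{\rm eff}+c)^{-1}I^*F$, whatever the subsequence. Criterion (A1) now gives convergence through the maps $J_\delta$ that restrict $f\Omega$ to the allowed configurations. These maps are clumpings by construction.
\end{proof}

The first term in the bracket of \eqref{eq:eff} knows only the masses. The second knows the forms $\Omega_\alpha$. The next task is to gain control of them.

\section{The making of shapes}\label{sec:shapes}

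A law can reward certain distances, but it cannot say which pairs are to realize them, or how often. The following lemma shows that it does not have to. It is a variant of known results on recovering generic configurations from unlabelled distances \citep{BK,GTT}. I give a proof because here distances may be repeated or omitted.

\begin{lemma}\label{lem:rigid}
Let $Z_1,\dots,Z_s\subset\R^3$ be finite sets whose coordinates are jointly algebraically independent over $\mathbb Q$. Let $D$ be the set of distances between points of the same $Z_\alpha$. Every set $Y\subset\R^3$ of at least six points whose distances all lie in $D$ is congruent to a subset of one $Z_\alpha$.
\end{lemma}

\begin{proof}
Call a pair of points in the same $Z_\alpha$ an edge. Different edges have different lengths, so each pair in $Y$ determines an edge. Take five points of $Y$. Their Cayley--Menger determinant vanishes. It is an integer polynomial in the squared lengths of the edges involved, and it is not the zero polynomial, since setting all lengths equal to $1$ gives a regular four-dimensional simplex. These squared lengths are thus algebraically dependent.

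By the Jacobian criterion, the differentials of a minimal dependent subfamily satisfy a linear relation in which no coefficient vanishes. No vertex can then meet just one, two or three edges of the subfamily, for these would point in linearly independent directions. The only graph with at most ten edges and all degrees at least four is the complete graph $K_5$. So the ten pairs determine ten different edges, which form a $K_5$.

It follows that the map from pairs to edges is injective. Each $K_4$ in $Y$ is the intersection of two $K_5$'s. Its image is therefore a complete graph with six edges, that is, a $K_4$. In the same way triangles go to triangles. The five or more pairs containing a point $y$ thus go to pairwise adjacent edges, which must share a vertex $z(y)$. If $z(y)=z(y')$ for $y\ne y'$, a triangle $yy'y''$ would go to three edges through one vertex. So $z$ is injective, the pair $yy'$ goes to the edge $z(y)z(y')$, and $z$ preserves distances.
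\end{proof}

One complication remains. A generic set is chiral, and distances cannot tell it from its mirror image. Unless the two are connected, each clump will have two ground states, and we shall have smuggled in an internal label. The remedy is to make the sets almost flat.

Given distinct sizes $n_\alpha\ge6$, start with planar sets of these sizes whose distances are all different. Surround the distances by open intervals with disjoint closures in $(0,\infty)$, to be called \emph{bands}. Move the points slightly, to obtain sets $Z_\alpha$ as in Lemma~\ref{lem:rigid}. If they are moved little enough, every distance stays in its band while the third coordinate is multiplied by a factor running from $1$ to $-1$.

Among the labelled configurations with all distances in bands, let $\mathcal C_\alpha$ be the connected component of $Z_\alpha$. It contains every congruent copy of $Z_\alpha$, mirror images included. Throughout $\mathcal C_\alpha$ each pair stays in a band of its own, so the $n_\alpha!$ permuted copies of $\mathcal C_\alpha$ are disjoint. Let $\mathcal D_\alpha$ be their union. An antisymmetric function on $\mathcal D_\alpha$ is the same thing as an arbitrary function on $\mathcal C_\alpha$. Now a Dirichlet Schr\"odinger operator with bounded potential on a bounded connected open set has a simple ground state \citep[Theorem~8.38]{GT}. Hence:

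\begin{quote}
(S) If the bands are components of the allowed set of a law $u$, then the part of $H_{n_\alpha}[u]$ on $\mathcal D_\alpha$ has a simple ground state.
\end{quote}

Fix a tolerance such that every configuration within that distance of $Z_\alpha$, boundary included, lies in $\mathcal C_\alpha$. Inside each band choose a shorter interval centred on the corresponding element of $D$, to be called a \emph{well}. The number of points in a configuration with all distances in bands is bounded. By Lemma~\ref{lem:rigid} and compactness, we can therefore make the wells so short that the following holds.\footnote{Narrow wells and a compactness argument are used in the same way in the proof of Theorem~1 of \citet{CK}.}

\begin{quote}
(W) Every configuration of at least six points with all distances in wells is, up to isometry and relabelling, within the tolerance of a subset of some $Z_\alpha$.
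\end{quote}

\section{Natural kinds}\label{sec:kinds}

We can now make the fermions sort themselves into prescribed clumps, and ensure that every pair of types responds in a way of its own.

\begin{lemma}\label{lem:kinds}
Let $n_\alpha\ge6$ be distinct, and suppose that $n=\sum N_\alpha n_\alpha$ is the only way of writing $n$ as a sum of these numbers. There is a compact law $u$ that satisfies the hypotheses of Lemma~\ref{lem:collapse} and for which the functions $\chi_{\alpha\beta}$, $\alpha\le\beta$, are linearly independent on $(0,\infty)$.
\end{lemma}

\begin{proof}
Allow only the bands of Sec.~\ref{sec:shapes}. Let $M$ bound the number of points in an allowed configuration, also when the bands are moved slightly. Set $u=-2\Lambda/(n_\alpha-1)$ on the middle half of each well belonging to $Z_\alpha$, and $u=\Lambda M^2$ on the rest of the bands.

Consider the potential energy of $k$ points. It is positive if some distance lies outside the middle halves. Otherwise it is at least $-4\Lambda k/5$ if $k\le5$, while for $k\ge6$ it equals $-\Lambda k(k-1)/(n_\alpha-1)$ for some $n_\alpha\ge k$, by (W). So it is always at least $-\Lambda k$. Off the sets $\mathcal D_\alpha$ it is at least $-\Lambda k+c\Lambda$, with $c>0$ independent of $\Lambda$. On the other hand, a fixed trial function concentrated near the copies of $Z_\alpha$ has energy at most $-\Lambda n_\alpha+C$. Choose $\Lambda$ so that $c\Lambda>NC$. Then the ground state of $H_{n_\alpha}[u]$ lives on $\mathcal D_\alpha$, and it is simple by (S). The prescribed partition has energy at most $-\Lambda n+NC$. Any other has a part different from all the $n_\alpha$, and hence energy at least $-\Lambda n+c\Lambda$.

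Next, dilate the bands of type $\alpha$, together with the potential on them, by a factor $t_\alpha$, and multiply that potential by $t_\alpha^{-2}$. For $t$ near $(1,\dots,1)$ the bands stay apart, the dilated middle halves stay inside the original wells, and the configurations within the tolerance of $Z_\alpha$ stay inside $t_\alpha\mathcal C_\alpha$. The above bounds then change by arbitrarily little, so the hypotheses of Lemma~\ref{lem:collapse} continue to hold. I claim that almost every such $t$ gives independent responses.

Take $a_\alpha$ and $h_\alpha$ at $t_\alpha=1$, restricted to $\mathcal D_\alpha$. For each eigenvalue $\varepsilon$ of $h_\alpha$, with spectral projection $P_\varepsilon$, put
\[
R_{\alpha,\varepsilon}(\kappa)=\int a_\alpha(-\kappa\omega)\,P_\varepsilon\,a_\alpha(\kappa\omega)\,dy .
\]
This function is even and entire, and for real $\kappa$ it equals $\|P_\varepsilon a_\alpha(\kappa\omega)\|^2$. For the dilated law, \eqref{eq:chi} reads
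\begin{equation}\label{eq:poles}
\chi_{\alpha\beta}(\kappa)=\sum_{\varepsilon,\varepsilon'}
\frac{R_{\alpha,\varepsilon}(t_\alpha\kappa)\,R_{\beta,\varepsilon'}(t_\beta\kappa)}
{\varepsilon t_\alpha^{-2}+\varepsilon' t_\beta^{-2}+\kappa^2/2\mu_{\alpha\beta}} .
\end{equation}
For complex $\kappa$, the Cauchy--Schwarz inequality gives $\sum_\varepsilon|R_{\alpha,\varepsilon}(\kappa)|\le\|a_\alpha(\kappa\omega)\|\,\|a_\alpha(-\kappa\omega)\|$. Since the eigenvalues tend to infinity, \eqref{eq:poles} defines a meromorphic function. Any linear relation on $(0,\infty)$ therefore holds throughout the complex plane.

For real $\xi\ne0$ the function $\sum_pe^{i\xi\cdot y_p}$ is not constant on any open set. So each $\alpha$ has an eigenvalue $\varepsilon_\alpha>0$ with $R_{\alpha,\varepsilon_\alpha}\not\equiv0$. For $\alpha\ne\beta$ consider a point $\kappa_*$ with
\[
\kappa_*^2=-2\mu_{\alpha\beta}\bigl(\varepsilon_\alpha t_\alpha^{-2}+\varepsilon_\beta t_\beta^{-2}\bigr).
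\]
Every other denominator in any of the series \eqref{eq:poles} vanishes at a value of $\kappa^2$ given by a different linear form in $t_1^{-2},\dots,t_s^{-2}$. There are countably many of these forms, so for almost every $t$ only one denominator vanishes at $\kappa_*$. For almost every $t$ the corresponding numerator does not vanish there. This is because $t_\alpha^2\kappa_*^2$ and $t_\beta^2\kappa_*^2$ are strictly monotone functions of $t_\alpha/t_\beta$, and a nonzero entire function has at most countably many zeros. Thus $\chi_{\alpha\beta}$ has a pole that no other response shares, and it cannot occur in a linear relation.

There remain the diagonal responses. By \eqref{eq:poles}, $\kappa^2\chi_{\alpha\alpha}(\kappa)=\Phi_\alpha(t_\alpha\kappa)$, where $\Phi_\alpha$ is analytic on $\R$ and independent of $t$. For real $\kappa\ne0$,
\[
0\le\Phi_\alpha(\kappa)\le2\mu_{\alpha\alpha}\|a_\alpha(\kappa\omega)\|^4<2\mu_{\alpha\alpha}n_\alpha^4=\Phi_\alpha(0).
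\]
Being bounded and not constant, $\Phi_\alpha$ has infinitely many nonzero Taylor coefficients $c_{\alpha,l}$. Choose distinct $l_\alpha$ with $c_{\alpha,l_\alpha}\ne0$. The polynomial $\det(c_{\alpha,l_\beta}t_\alpha^{l_\beta})$ contains the monomial $\prod_\alpha t_\alpha^{l_\alpha}$ with nonzero coefficient. It is therefore nonzero for almost every $t$, and for such $t$ the diagonal responses are independent.
\end{proof}

It may seem that this yields too little, since the second term in \eqref{eq:eff} is always attractive whereas like charges repel. But when the particle numbers are fixed, a constant added to $W_{\alpha\beta}$ only moves the zero of energy. A negative potential that grows shallower at short distances is as good as a repulsive one.

To exploit this, define a \emph{reference system} to be an operator \eqref{eq:target} with rational masses, whose potentials are polynomials with rational coefficients on $(1/R,R)$ and $+\infty$ elsewhere. Here $R$ is an integer large enough for allowed configurations to exist. There are countably many reference systems, and by (A3) every target is a limit of them.

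\begin{lemma}\label{lem:reference}
Every reference system is a limit, through $\theta$-clumpings with $\theta\to0$, of operators $K(H_n[w]-E)$ with $w$ compact. The clump sizes have the parities and limiting ratios stated in Theorem~\ref{thm:one}.
\end{lemma}

\begin{proof}
For large $K$ we seek integers $n_\alpha=Km_\alpha+O(1)$ of the right parities such that $n=\sum N_\alpha n_\alpha$ has no other representation $\sum N'_\alpha n_\alpha$. This also makes them distinct. Since $N'_\alpha\le n/n_\alpha$ stays bounded as $K\to\infty$, only a fixed finite set of hyperplanes $\sum(N'_\alpha-N_\alpha)n_\alpha=0$ must be avoided. These cannot cover a cubical grid of spacing $2$ that has more points per side than there are hyperplanes. So such integers exist.

Take $u$ from Lemma~\ref{lem:kinds}. By independence there are $s(s+1)/2$ frequencies $\kappa_\ell$ for which the matrices $\chi(\kappa_\ell)$ form a basis of the real symmetric matrices. On $[1/R,R]$ expand the polynomial potentials as
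\[
K^{-1}W_{\alpha\beta}(r)=\sum_\ell c_\ell(r)\,\chi_{\alpha\beta}(\kappa_\ell).
\]
Choose a constant $C$ greater than all the values $c_\ell(r)$, and choose $g_\ell\in C_c^\infty(0,\infty)$ equal to $\sqrt{2(C-c_\ell)}$ on that interval. Apply Lemma~\ref{lem:collapse} with the outer law that is $0$ on $(1/R,R)$ and $+\infty$ elsewhere. The effective pair potentials are $K^{-1}W_{\alpha\beta}-C\sum_\ell\chi_{\alpha\beta}(\kappa_\ell)$. Up to an additive constant, $KH_{\rm eff}$ is thus the reference system with the masses $n_\alpha/K$ in place of $m_\alpha$. Now let $K\to\infty$ and use (A3).
\end{proof}

Theorem~\ref{thm:smooth} follows from Lemma~\ref{lem:reference}, (A3), and the smoothing argument (A4).

\section{One law}\label{sec:one}

So far each system has a law of its own, and one might fairly object that the types have merely been hidden in the choice of the law. To meet the objection I shall place all these laws end to end, on ever larger scales. The difficulty is that the strong forces of one scale are still at work when we turn to the weak forces of the next. We must arrange that, given enough particles, they do nothing but produce a fresh supply of identical fermions.

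Say that a compact law $u$ \emph{saturates} at $q$ if $q$ is odd, $H_q[u]$ has a simple ground state, and
\[
e_u(k)/k>e_u(q)/q\qquad\text{for all }k\ne q.
\]
For $n\ge2$ with $e_u(n)<\infty$, the \emph{binding margin} $\gamma_u(n)$ is the least energy of a partition of $n$ into two or more parts, minus $e_u(n)$.

\begin{lemma}\label{lem:saturate}
Let $w$ be a compact law, let $n\ge2$ with $e_w(n)<\infty$, and let $G>0$. There is a saturating compact law $w'$ such that $\gamma_{w'}(n)>G$, and such that $H_n[w']$ is the direct sum of $H_n[w]+\mathrm{const}$ and an operator bounded below by $e_{w'}(n)+G$.
\end{lemma}

\begin{proof}
Take an odd $q>6M(w)$. Carry out the construction of Sec.~\ref{sec:shapes} for one set $Z$ of $q$ points, on a scale so large that its bands lie beyond $3\rho(w)$. Allow these bands as well as the distances allowed by $w$. An allowed configuration falls into groups of at most $M(w)$ points, with old distances inside the groups and new ones between them. Its total number of points is at most some $M'$.

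If the wells are short enough, every allowed configuration of at least $q$ points whose new distances lie in wells has exactly $q$ points and belongs to $\mathcal D$. By compactness it suffices to examine a limiting configuration, whose new distances lie in $D$ and whose old ones lie in the closure of the allowed set of $w$. It has at least seven groups. Suppose that one group contains two points $y,y'$, and pick a point from each of six other groups. Lemma~\ref{lem:rigid} gives two isometries that carry these six points, together with $y$ or with $y'$, into $Z$. They agree on the six points, since the distances in $Z$ are all different. They therefore coincide, since six points of $Z$ are not coplanar. So $|y-y'|\in D$, which contradicts $|y-y'|\le\rho(w)$. All groups are thus single points, and by Lemma~\ref{lem:rigid} the configuration is congruent to $Z$.

With constants $c,\Lambda\ge0$, let $w'=w-c-\Lambda$ on the old allowed set, $w'=-\Lambda$ on the wells, and $w'=\Lambda M'^2$ on the rest of the bands. On configurations that form one group,
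\[
H_n[w']=H_n[w]-(c+\Lambda)\binom n2 .
\]
In any other part of $H_n[w']$, and after any break-up of the $n$ particles, there are at least two groups, and each pair from different groups contributes at least $-\Lambda$. The energy then exceeds the one-group ground energy by at least $\gamma_w(n)+c$. Fix $c$ so that this is greater than $G$.

Now let $\Lambda$ grow. With constants $C$ independent of $\Lambda$, we have $e_{w'}(k)/k\ge-\Lambda(q-2)/2-C$ for $k<q$. For $k\ge q$, every allowed configuration outside $\mathcal D$ has a new distance outside the wells, and so has potential energy at least $-C$. On $\mathcal D$, a fixed trial function has energy per particle at most $-\Lambda(q-1)/2+C$. In view of (S), $w'$ saturates at $q$ for large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
List the reference systems as $T_1,T_2,\dots$, with each occurring infinitely often. Count $\theta$ and the discrepancies in the mass ratios among the errors of an approximation. Let $u_0$ be any saturating compact law. I shall construct saturating compact laws $u_j$, with numbers $n_j,\sigma_j,K_j,E_j$, such that
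\begin{itemize}
\item[(i)] $K_j(H_{n_j}[u_j]-E_j)$ is a $j$-accurate approximation of $T_j$ through a clumping with the right parities, in the unit $\sigma_j$;
\item[(ii)] $K_j\gamma_{u_j}(n_j)>j$;
\item[(iii)] $u_j=u_{j-1}$ on $(0,2\rho(u_{j-1})]$, and the finite values of $u_j$ beyond this interval have modulus less than $1$ and less than $1/(K_ln_l^2)$ for $1\le l<j$.
\end{itemize}

Suppose that $u=u_{j-1}$ saturates at $q$. Lemma~\ref{lem:reference}, followed by Lemma~\ref{lem:saturate} with $G$ large, gives a compact law $w$ that saturates at some $q'$, such that $K(H_n[w]-E)$ is $j$-accurate for $T_j$ and $K\gamma_w(n)>j$. Form the law $v_\delta$ of \eqref{eq:vdelta} from the inner law $u$ and the outer law $q^{-3}w$, with no oscillating term. It allows at most $M(u)M(w)$ points, whatever the small value of $\delta$. So only finitely many particle numbers need attention.

By saturation, the partition of $mq$ into $m$ parts of size $q$ is the only one of least energy. Since $q$ is odd, Lemma~\ref{lem:collapse} gives
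\begin{equation}\label{eq:block}
H_{mq}[v_\delta]-\delta^{-2}m\,e_u(q)\ \to\ q^{-1}H_m[w].
\end{equation}
If $q$ does not divide $k$, every partition of $k$ has energy greater than $k\,e_u(q)/q$. Altogether,
\[
e_{v_\delta}(k)-\delta^{-2}k\,\frac{e_u(q)}q\ \longrightarrow\
\begin{cases}q^{-1}e_w(k/q)&\text{if $q$ divides $k$,}\\ +\infty&\text{otherwise.}\end{cases}
\]
The subtracted term is proportional to $k$, so it affects neither saturation nor binding margins. Hence $v_\delta$ saturates at $qq'$ for small $\delta$, the ground state being simple by \eqref{eq:block}, and $\gamma_{v_\delta}(nq)\to q^{-1}\gamma_w(n)$.

By \eqref{eq:block} with $m=n$, a suitable shift of $KqH_{nq}[v_\delta]$ is $j$-accurate for $T_j$ when $\delta$ is small. The composite map is again a clumping, since each point has been replaced by a tiny block of $q$ points with the same centroid. Multiplying the clump sizes by $q$ preserves their parities and ratios. Now put
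\[
u_j(r)=\delta^2v_\delta(\delta r),\qquad n_j=nq,\qquad \sigma_j=1/\delta,\qquad K_j=Kq/\delta^2 .
\]
Then (i) and (ii) hold. The new allowed distances are of order $1/\delta$ and the new values are of order $\delta^2$, so (iii) holds too if $\delta$ is small enough.

By (iii) the $u_j$ converge to a law $v$. This law forbids the distances from $\rho(u_j)$ to $2\rho(u_j)$. So $H_{n_j}[v]$ is the direct sum of $H_{n_j}[u_j]$ and a part in which the particles fall into two or more groups, each of diameter less than $\rho(u_j)$. By (ii) and (iii), that part lies at least $(j-1)/K_j$ above $e_{u_j}(n_j)$. After rescaling it recedes to infinity. Along the indices at which a given reference system occurs, $K_j(H_{n_j}[v]-E_j)$ therefore converges to that system. By (A3) and a diagonal choice, the same $v$ serves for every target.
\end{proof}

\section{Concluding remarks: identity, explanation, and experience}\label{sec:end}

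Where does this leave the ontology? Mohrhoff's argument needed relata that account for the shapes of things, and it needed relata that do not differ in any intrinsic respect. Theorem~\ref{thm:one} shows that, within Schr\"odinger's mechanics and to any accuracy, the same relata can meet both demands. The list of masses, charges and statistics is replaced by a single integer, and what distinguishes an electron from a proton is a pattern of spatial relations. Nor does this require us to reify quantum states. A QBist may read the theorem as saying that her probabilities for the positions of particles of various types can be recovered from probabilities for clicks that carry no type at all.

Three limits should be kept in view. First, the theorem removes difference of type as a reason for counting the relata as many, but it does not prove that they are one. Whoever holds that irreflexive relations suffice for plurality \citep{Saunders} may go on holding it.

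Second, it establishes a possibility and does not suggest that electrons are in fact such clumps. The law is contrived, and I have no useful bound on the number of constituents. Relativity, radiation and spin-dependent forces are not covered. Nor do I know whether the single law can be made finite everywhere. The result also has a sobering side. Since one law yields every assignment of masses and charges, the hypothesis of one kind of relatum under one law cannot by itself explain why we find the ones we do.

Third, nothing here bears on the identification of the one object with one subject. That step remains philosophical. What has changed is its physical premise, which no longer has to take the variety of particles as given.

\section*{Appendix: Passing to the limit}

(A1) Suppose that the operators $H_j\ge1-c$ act in subspaces of one Hilbert space, with orthogonal projections $P_j$. Let $R_j=(H_j+c)^{-1}P_j$. Let $H\ge1-c$ have compact resolvent, let $I$ embed its Hilbert space isometrically in the common one, and put $R=I(H+c)^{-1}I^*$. Assume that $P_jI\to I$ strongly, and that $R_jF_j\to RF$ in norm whenever $F_j\to F$ weakly. Then $H_j\to H$ through $P_jI$.

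To see this, choose unit vectors $F_j$ on which $R_j-R$ attains at least half its norm. Along any weakly convergent subsequence, both $R_jF_j$ and $RF_j$ tend to $RF$, because $R$ is compact. Hence $\|R_j-R\|\to0$. This gives (b) by the min--max principle, and (c) by the continuous functional calculus. Condition (a) holds by assumption.

\medskip
(A2) Let $w$ be a compact law, and let $f\in H^1$ vanish almost everywhere on the configurations in which some distance lies outside the closure of its allowed set. Then $f$ satisfies the Dirichlet conditions.

Indeed, let $r_0$ be an endpoint of an allowed interval. Since $f$ vanishes on one side of the smooth hypersurface $r_{AB}=r_0$, integration along radial lines bounds its $L^2$ norm on the layer $|r_{AB}-r_0|<\epsilon$ by $C\epsilon$ times that of its gradient there. This is $o(\epsilon)$. Multiply $f$ by a symmetric product of cutoffs in the distances, which vanish near the endpoints and have slopes $O(1/\epsilon)$. The products converge to $f$ in $H^1$ and have compact support in the allowed configurations. They can then be mollified.

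\medskip
(A3) Every target is a limit of reference systems. The coincidence sets have codimension three, so the smooth functions with compact support away from them form a core for the quadratic form of $H$. Let $H_R$ be $H$ with all distances confined to $(1/R,R)$. The form domains of the $H_R$ increase and have dense union in that of $H$. Therefore $\lambda_k(H_R)\downarrow\lambda_k(H)$. Moreover, for large $c$, $(H_R+c)^{-1}f$ is the projection of $(H+c)^{-1}f$ on the form domain of $H_R$, in the inner product defined by $H+c$. So the resolvents converge strongly, and $H_R\to H$ through restriction. A restriction followed by a clumping is a clumping.

For fixed $R$, approximate the masses by rationals, and approximate the potentials in $L^2(1/R,R)$ by rational polynomials. The Sobolev embedding $H^1(\R^3)\subset L^4(\R^3)$ shows that the quadratic forms converge in norm on their common domain. Hence the resolvents converge in norm.

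\medskip
(A4) A compact law $w$ can be smoothed. Choose uniformly bounded functions $w_L\in C_c^\infty(0,\infty)$ that tend to $w$ almost everywhere on its allowed set. Choose a smooth $\tau\ge0$ that vanishes exactly on the closure of that set, and equals $1$ for small and for large $r$. Then $H_n[w_L+L\tau]\to H_n[w]$ through extension by zero.

For let $F_L\to F$ weakly, and put $U_L=(H_n[w_L+L\tau]+c)^{-1}F_L$. These functions are bounded in $H^1$, and $\sum_{p<p'}\int\tau(r_{pp'})|U_L|^2=O(1/L)$. They therefore form a relatively compact family in $L^2$, and by (A2) every limit satisfies the Dirichlet conditions. Testing against smooth functions compactly supported in the allowed configurations identifies the limit as $(H_n[w]+c)^{-1}F$. So (A1) applies. The law $w_L+L\tau-L$ differs from $w_L+L\tau$ by a constant, and it is smooth and zero at large distances.

\begin{thebibliography}{99}

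\bibitem[Bensoussan et al.(1978)]{BLP}
Bensoussan, A., Lions, J.-L. \& Papanicolaou, G. (1978). \textit{Asymptotic Analysis for Periodic Structures}. Amsterdam: North-Holland.

\bibitem[Boscovich(1758/1922)]{Bosco}
Boscovich, R.J. (1758/1922). \textit{A Theory of Natural Philosophy}. Chicago: Open Court.

\bibitem[Boutin and Kemper(2004)]{BK}
Boutin, M. \& Kemper, G. (2004). On reconstructing $n$-point configurations from the distribution of distances or areas. \textit{Advances in Applied Mathematics}, \textit{32}, 709--735.

\bibitem[Cohn and Kumar(2009)]{CK}
Cohn, H. \& Kumar, A. (2009). Algorithmic design of self-assembling structures. \textit{Proceedings of the National Academy of Sciences}, \textit{106}, 9570--9575.

\bibitem[Cubitt et al.(2018)]{CMP}
Cubitt, T.S., Montanaro, A. \& Piddock, S. (2018). Universal quantum Hamiltonians. \textit{Proceedings of the National Academy of Sciences}, \textit{115}, 9497--9502.

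\bibitem[DeBrota and List(2026)]{DL}
DeBrota, J.B. \& List, C. (2026). Consciousness, quantum mechanics, and the limits of scientific objectivism. arXiv:2604.14234.

\bibitem[Ehrenfest and Oppenheimer(1931)]{EO}
Ehrenfest, P. \& Oppenheimer, J.R. (1931). Note on the statistics of nuclei. \textit{Physical Review}, \textit{37}, 333--338.

\bibitem[Esfeld and Deckert(2017)]{ED}
Esfeld, M. \& Deckert, D.-A. (2017). \textit{A Minimalist Ontology of the Natural World}. New York: Routledge.

\bibitem[Esfeld et al.(2017)]{ELLH}
Esfeld, M., Lazarovici, D., Lam, V. \& Hubert, M. (2017). The physics and metaphysics of primitive stuff. \textit{British Journal for the Philosophy of Science}, \textit{68}, 133--161.

\bibitem[Gilbarg and Trudinger(1983)]{GT}
Gilbarg, D. \& Trudinger, N.S. (1983). \textit{Elliptic Partial Differential Equations of Second Order}, 2nd Edition. Berlin: Springer.

\bibitem[Goldstein et al.(2005)]{GTTZ}
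Goldstein, S., Taylor, J., Tumulka, R. \& Zangh\`\i, N. (2005). Are all particles identical? \textit{Journal of Physics A}, \textit{38}, 1567--1576.

\bibitem[Gortler et al.(2019)]{GTT}
Gortler, S.J., Theran, L. \& Thurston, D.P. (2019). Generic unlabeled global rigidity. \textit{Forum of Mathematics, Sigma}, \textit{7}, e21.

\bibitem[Kohler et al.(2020)]{KPBC}
Kohler, T., Piddock, S., Bausch, J. \& Cubitt, T. (2020). Translationally-invariant universal quantum Hamiltonians in 1D. arXiv:2003.13753.

\bibitem[Kuwae and Shioya(2003)]{KS}
Kuwae, K. \& Shioya, T. (2003). Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry. \textit{Communications in Analysis and Geometry}, \textit{11}, 599--673.

\bibitem[Mohrhoff(2020)]{Mohrhoff}
Mohrhoff, U.J. (2020). A QBist ontology. arXiv:2005.14584.

\bibitem[Saunders(2006)]{Saunders}
Saunders, S. (2006). Are quantum particles objects? \textit{Analysis}, \textit{66}, 52--63.

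\bibitem[Webster(2026)]{Webster}
Webster, G. (2026). Mutual recognition in the philosophy of physics: QBism, phenomenology, Hegel. arXiv:2608.17472.

\end{thebibliography}
\end{document}
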